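\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}\,{#2}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\geuc}{g_{\mathrm{Eucl}}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-collapsing singularities of the Chern-Ricci flow]{Non-collapsing singularities of the Chern-Ricci flow on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tosatti and Weinkove showed that at a finite time non-collapsing singularity, the Chern-Ricci flow on a Gauduchon surface converges smoothly outside finitely many $(-1)$ curves. We give a short proof of their theorem. It rests on the observation that the gradient term caused by torsion in the second order estimate disappears if one adds a fixed metric to the evolving one. The same calculation gives their Gromov-Hausdorff convergence theorem, and removes its extra hypothesis on the initial metric.
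\end{abstract}

\maketitle

\section{Introduction}

The Chern-Ricci flow \cite{G, TW1} extends the K\"ahler-Ricci flow to Hermitian metrics. Many estimates for the K\"ahler-Ricci flow carry over to it, but torsion usually makes their proofs much longer. The purpose of this note is to show that, for non-collapsing singularities on surfaces, this extra work can be avoided.

Let $M$ be a compact complex surface with a Hermitian metric $\omega_0=\sqrt{-1}(g_0)_{i\ov{j}}dz_i\wedge d\ov{z}_j$ which is Gauduchon, that is, $\de\db\omega_0=0$. Let $\omega=\omega(t)$, $t\in[0,T)$, be the maximal solution of the \emph{Chern-Ricci flow}
\begin{equation}\label{crf}
\de_t\omega=-\Ric(\omega)=\ddbar\log\det g,\qquad \omega(0)=\omega_0 .
\end{equation}
We assume throughout that $T<\infty$ and that the flow is \emph{non-collapsing}, meaning that the volume of $M$ does not tend to zero as $t\to T^-$. By \cite[Section 6]{TW1}, the irreducible curves whose area tends to zero are then finitely many disjoint $(-1)$ curves $E_1,\dots,E_m$. We denote their union by $E$, put $M'=M\setminus E$, and let $\pi:M\to N$ be the map which blows them down.

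\medskip

{\bf Smooth convergence.} \ Our main goal is a simple proof of the following theorem of Tosatti and Weinkove \cite[Theorem 1.1]{TW2}, whose K\"ahler case goes back to Tian-Zhang \cite{TZ}.

\begin{theorem}\label{thm1}
In the setting above, there is a smooth Gauduchon metric $g_T$ on $M'$ such that $g(t)\to g_T$ in $C^\infty_{\mathrm{loc}}(M')$ as $t\to T^-$.
\end{theorem}

As in \cite{TW2}, we construct a barrier with a logarithmic pole along $E$, an idea of Tsuji \cite{Ts}, and use it to bound the metric. Both steps are carried out differently here.

The bound for the metric in \cite{TW2} starts from a long tensor calculation \cite[Proposition 3.1]{TW1}, based on Cherrier's Hermitian version \cite{Ch} of the Aubin-Yau inequality \cite{Au, Y}. This leaves a torsion term involving the gradient of $\tr{g_0}{g}$, which is then controlled by an auxiliary function of Phong-Sturm \cite{PS} and a case distinction. We measure vectors with $g+g_0$ instead of $g$. Completing a square in local coordinates then gives
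\begin{equation}\label{key}
\heat\log\bigg(1+\frac{|X|^2_g}{|X|^2_{g_0}}\bigg)\le C_0\,\tr{g}{g_0}
\end{equation}
for vector fields $X$ with constant coefficients, where $\Delta=g^{\ov{j}i}\de_i\de_{\ov{j}}$. There is no gradient term, and one application of the maximum principle then bounds $g$ from both sides.

The barrier is constructed in \cite{TW2} by two separate arguments, according to whether or not $M$ is K\"ahler. We replace both by the remark that, by the adjunction formula, only curves of bounded area need to be considered.

\begin{remark}
(1) Two general results used in \cite{TW2} are also used here: Buchdahl's Nakai-Moishezon criterion, and interior regularity for solutions which are uniformly equivalent to a fixed metric. They are stated in Section \ref{sectionthm1}. We use no result of \cite{TW2} and no estimate of \cite{TW1}.

(2) Dang \cite{D1, D2} has extended Theorem \ref{thm1} to more general initial metrics and, under further hypotheses, to higher dimensions. The barrier in \cite{D2} comes from deeper tools, namely mass concentration, Demailly's regularization theorem and the method of Collins-Tosatti \cite{CT}. We need none of these.
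\end{remark}

\medskip

{\bf Gromov-Hausdorff convergence.} \ Put $\alpha_t=\omega_0-t\Ric(\omega_0)$. Tosatti and Weinkove also proved Gromov-Hausdorff convergence \cite[Theorem 1.3]{TW2}, assuming that
$$(*)\qquad \alpha_T+\ddbar f=\pi^*\beta$$
for a smooth function $f$ on $M$ and a smooth $(1,1)$ form $\beta$ on $N$. This forces $d\omega_0$ to vanish at every point of $E$, and so it fails for general $\omega_0$. The calculation behind \eqref{key} gives a short proof which does not need $(*)$.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, the diameter of $(M,g(t))$ is uniformly bounded. As $t\to T^-$, the spaces $(M,g(t))$ have a Gromov-Hausdorff limit $(N,d_T)$, where $d_T$ is a distance function inducing the manifold topology of $N$.
\end{theorem}

\begin{remark}
(1) For K\"ahler $\omega_0$ this is a theorem of Song-Weinkove \cite{SW}. The use of the radial vector field, and the passage from estimates on the metric to estimates on distances, are taken from their work. The new ingredient is a singular auxiliary metric which absorbs the torsion.

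(2) Under $(*)$, Nie \cite{Ni} and T\^o \cite{To} have continued the flow on $N$ beyond time $T$. We do not consider that question, nor the collapsing examples and the Mabuchi energy which form the remaining, independent, parts of \cite{TW2}.
\end{remark}

Theorem \ref{thm1} is proved in Section \ref{sectionthm1}, and Theorem \ref{thm2} in Section \ref{sectionthm2}. The letter $C$ stands for positive constants independent of $t\in[0,T)$.

\section{Proof of Theorem \ref{thm1}}\label{sectionthm1}

The two results we quote are the following.

\begin{enumerate}
\item[(A)] (Buchdahl \cite{Bu}.) Let $\theta$ be a smooth real $\de\db$-closed $(1,1)$ form on a compact complex surface $M$. Suppose that $\int_M\theta^2>0$, that $\int_M\theta\wedge\omega'>0$ for some Gauduchon metric $\omega'$, and that $\int_D\theta>0$ for every irreducible curve $D$ with $D^2<0$. Then $\theta+\ddbar f>0$ for some smooth function $f$.
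\item[(B)] (Gill \cite{G}; in this form, Sherman-Weinkove \cite[Corollary 1.2]{ShW}.) If a solution of \eqref{crf} satisfies $C^{-1}g_0\le g(t)\le Cg_0$ on $U\times[0,T)$ for an open set $U$, then each spatial derivative of $g(t)$ is bounded on $K\times[T/2,T)$ for every compact $K\subset U$.
\end{enumerate}

Define
$$F=\log\frac{\omega^2}{\omega_0^2},\qquad \vp(t)=\int_0^tF(t')\,dt' .$$
Then \eqref{crf} reads $\de_t\omega=-\Ric(\omega_0)+\ddbar F$, so that $\omega=\alpha_t+\ddbar\vp$. Integrating, using Stokes' theorem and letting $t\to T^-$, we get
\begin{equation}\label{numbers}
\int_M\alpha_T^2>0,\qquad \int_M\alpha_T\wedge\omega_0\ge0,\qquad \int_{E_\nu}\alpha_T=0,\qquad \int_D\alpha_T>0,
\end{equation}
where $D$ is any irreducible curve other than $E_1,\dots,E_m$.

We begin with the barrier (cf.\ \cite[Lemma 2.1]{TW2}).

\begin{lemma}\label{barrier}
There are constants $S>T$, $c>0$ and a smooth function $\psi$ on $M'$, bounded from above and tending to $-\infty$ along $E$, such that $\alpha_S+\ddbar\psi\ge c\,\omega_0$ on $M'$.
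\end{lemma}

\begin{proof}
Let $s$ be a defining section of the line bundle $[E]$, and let $h$ be any Hermitian metric on $[E]$. Its curvature $R_h$ equals $-\ddbar\log|s|^2_h$ on $M'$. We check that (A) applies to $\theta=\alpha_T-\ve R_h$ for small $\ve>0$. As in \cite{TW2}, fix $\delta>0$ so small that $\omega'=\omega_0+\delta\alpha_T$ is a Gauduchon metric. Then $\int_M\alpha_T\wedge\omega'>0$ by \eqref{numbers}, and so the first two conditions hold for small $\ve$.

Let $D$ be an irreducible curve with $D^2<0$. The adjunction formula gives $K_M\cdot D\ge-2-D^2\ge-1$. Hence, once $\ve R_h\le\omega_0/2$,
$$\int_D\theta=\int_D(\omega_0-\ve R_h)+2\pi T\,K_M\cdot D\ge\frac12\int_D\omega_0-2\pi T .$$
This is positive unless $\int_D\omega_0\le4\pi T$, and only finitely many $D$ satisfy that bound. Indeed, any fixed closed $2$-form has bounded integrals over these curves, so they represent finitely many points of the integral lattice in $H_2(M,\mathbb{R})$. Two distinct ones $D,D'$ cannot represent the same point, as then $D^2=D\cdot D'\ge0$. For each of these finitely many curves we have $\int_D\theta>0$ when $\ve$ is small: the integral is $2\pi\ve$ if $D=E_\nu$, and otherwise we use \eqref{numbers}.

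By (A) we have $\alpha_T-\ve R_h+\ddbar f>0$ on $M$ for some smooth $f$. By compactness, this persists when $T$ is replaced by a slightly larger number $S$. Take $\psi=f+\ve\log|s|_h^2$.
\end{proof}

Next we turn $\psi$ into a supersolution of the heat equation. Functions of the following type are familiar from the K\"ahler-Ricci flow (see \cite{TZ, CT}):
$$H=(S-t)F+\vp+2t-\psi\qquad\textrm{on }M'\times[0,T).$$

\begin{lemma}\label{super}
We have
\begin{enumerate}
\item[(i)] $F\le C$ and $\vp\le C$.
\item[(ii)] $\heat H\ge c\,\tr{g}{g_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) comes from the usual lower bound for the scalar curvature (cf.\ \cite{GS}). Differentiating $\de_tF=\tr{\omega}{\de_t\omega}$ in time gives $\heat\de_tF=-|\de_tg|_g^2\le0$. So $\de_tF\le C$ by the maximum principle, and we integrate in $t$.

For (ii), we have $\heat F=-\tr{\omega}{\Ric(\omega_0)}$ and $\heat\vp=F-2+\tr{\omega}{\alpha_t}$. Therefore $\heat H=\tr{\omega}{(\alpha_S+\ddbar\psi)}$, and Lemma \ref{barrier} applies.
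\end{proof}

We come to the main calculation, which is valid in every dimension. Theorem \ref{thm1} requires only the case where $\hat g=g_0$ and $X$ has constant coefficients. The general case will be used in Section \ref{sectionthm2}.

\begin{lemma}\label{calc}
On a coordinate chart, let $\hat g$ be a Hermitian metric and $X=X^k\de_k$ a nowhere zero holomorphic vector field, both independent of $t$. Then $u=|X|^2_g+|X|^2_{\hat g}$ satisfies
$$\heat\log u\le\frac1u\,g^{\ov{j}i}\Big(\sigma_{i\ov{j}}+\hat g^{\ov{\ell}k}\tau_{i\ov{\ell}}\,\ov{\tau_{j\ov{k}}}\Big),$$
where $\tau$ and $\sigma$ are the time-independent quantities
\begin{align*}
\tau_{i\ov{\ell}}&=X^k\big(\de_i(g_0+\hat g)_{k\ov{\ell}}-\de_k(g_0)_{i\ov{\ell}}\big),\\
\sigma_{i\ov{j}}&=X^k\ov{X^\ell}\big(\de_k\de_{\ov{\ell}}(g_0)_{i\ov{j}}-\de_i\de_{\ov{j}}(g_0+\hat g)_{k\ov{\ell}}\big).
\end{align*}
\end{lemma}

\begin{proof}
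Since $\omega-\omega_0$ is closed, $\tau$ and $\sigma$ are unchanged if we replace $g_0$ by $g$. After a linear change of coordinates, $g_{i\ov{j}}=\delta_{ij}$ at the point and time in question. Define $(1,0)$ vectors $p_i,q_i,v_i$ there by
$$\langle p_i,\de_\ell\rangle_g=X^k\de_kg_{i\ov{\ell}},\qquad \langle q_i,\de_\ell\rangle_{\hat g}=\tau_{i\ov{\ell}},\qquad v_i=(\de_iX^k)\de_k ,$$
where the brackets are Hermitian inner products. Thus
$$X^k\de_i(g+\hat g)_{k\ov{\ell}}=\langle p_i,\de_\ell\rangle_g+\langle q_i,\de_\ell\rangle_{\hat g}.$$
Differentiating $u=(g+\hat g)_{k\ov{\ell}}X^k\ov{X^\ell}$, and using $\de_tg_{k\ov{\ell}}=\de_k\de_{\ov{\ell}}\log\det g$, we find
\begin{align*}
\de_tu&=\sum_i\Big(X^k\ov{X^\ell}\de_k\de_{\ov{\ell}}g_{i\ov{i}}-|p_i|^2_g\Big),\\
\de_iu&=\langle p_i+v_i,X\rangle_g+\langle q_i+v_i,X\rangle_{\hat g},\\
\de_i\de_{\ov{i}}u&=X^k\ov{X^\ell}\de_i\de_{\ov{i}}(g+\hat g)_{k\ov{\ell}}+|p_i+v_i|_g^2-|p_i|_g^2+|q_i+v_i|^2_{\hat g}-|q_i|^2_{\hat g}.
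\end{align*}
The Cauchy-Schwarz inequality, applied to the second line, gives
$$|p_i+v_i|_g^2+|q_i+v_i|^2_{\hat g}\ge\frac{|\de_iu|^2}{u}.$$
Summing the third line over $i$ and subtracting it from the first, we obtain
\[
u\,\heat\log u=\heat u+\sum_i\frac{|\de_iu|^2}{u}\le\sum_i\big(\sigma_{i\ov{i}}+|q_i|^2_{\hat g}\big),
\]
which is the stated inequality.
\end{proof}

Cover $M$ by finitely many charts, each relatively compact in a larger chart. In any of them take $\hat g=g_0$, and let $X\neq0$ have constant coefficients. Then $\tau=O(|X|_{g_0})$, $\sigma=O(|X|^2_{g_0})$ and $u\ge|X|^2_{g_0}$, while the second derivatives of $\log|X|^2_{g_0}$ are bounded independently of $X$. Hence \eqref{key} holds, with one constant $C_0$ for all of these charts and vector fields.

\begin{lemma}\label{equiv}
For each compact $K\subset M'$ there is a constant $C_K$ such that $C_K^{-1}g_0\le g\le C_Kg_0$ on $K\times[0,T)$.
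\end{lemma}

\begin{proof}
Fix $A>C_0/c$ and $t_1<T$. For $x\in M'$, $0\neq\xi\in T_x^{1,0}M$ and $t\in[0,t_1]$, put
$$Q(x,[\xi],t)=\log\bigg(1+\frac{|\xi|^2_g}{|\xi|_{g_0}^2}\bigg)-AH .$$
As $x$ approaches $E$, $Q$ tends to $-\infty$ uniformly in $[\xi]$ and $t$. So $Q$ attains its maximum, at $(x_0,[\xi_0],t_0)$ say. Extend $\xi_0$ to a vector field $X$ with constant coefficients in one of our charts. The function $Q(x,[X],t)$ has a maximum at $(x_0,t_0)$, and by \eqref{key} and Lemma \ref{super}(ii) it satisfies
$$\heat Q\le(C_0-Ac)\,\tr{g}{g_0}<0.$$
Hence $t_0=0$, and so $Q\le\log2+A\sup\psi$, independently of $t_1$. That is,
$$0\le\log\bigg(1+\frac{|\xi|^2_g}{|\xi|_{g_0}^2}\bigg)\le AH+C .$$
By Lemma \ref{super}(i) we have $H\le C-\psi$, so $g$ is bounded from above on $K$. The same line shows that $H\ge-C$, and hence $(S-t)F\ge\psi-C$. Since $S-t\ge S-T>0$, the ratio $\det g/\det g_0=e^F$ is bounded away from zero on $K$. Together with the upper bound for $g$, this gives the lower bound.
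\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{equiv} and (B), all spatial derivatives of $g$, and therefore of $\de_t\omega=\ddbar\log\det g$, are bounded on compact subsets of $M'$ for $t\in[T/2,T)$. As $T$ is finite, $g(t)$ converges in $C^\infty_{\mathrm{loc}}(M')$. The limit is positive definite by Lemma \ref{equiv}, and it is Gauduchon because each $\omega(t)$ is.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sectionthm2}

Choose disjoint closed coordinate unit balls in $N$ centered at the points $\pi(E_\nu)$. We work in one of them, $B$, with coordinates $z=(z_1,z_2)$, and regard $B\setminus\{0\}$ as a subset of $M'$. Write $r=|z|$ and $Z=z_1\de_1+z_2\de_2$. Norms without a subscript refer to the Euclidean metric $\geuc$.

Over the region $|z_2|\le|z_1|$ we use the coordinates $(\zeta,w)=(z_1,z_2/z_1)$ on $M$, and over the region $|z_1|\le|z_2|$ the symmetric ones. In these coordinates
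$$E_\nu=\{\zeta=0\},\qquad Z=\zeta\de_\zeta,\qquad \de_w=\zeta\de_2 ,$$
and the first and second $z$-derivatives of $w$ are $O(r^{-1})$ and $O(r^{-2})$. This has two consequences. First, for each $t_1<T$,
\begin{equation}\label{crude}
g\le C_{t_1}r^{-2}\geuc,\qquad |Z|^2_g\le C_{t_1}r^2\qquad\textrm{for }t\in[0,t_1].
\end{equation}
Second, $\de\omega_0=d\zeta\wedge dw\wedge(a\,d\ov{\zeta}+b\,d\ov{w})$ with $a,b$ smooth in $(\zeta,w)$. So in the coordinates $z$, the coefficients of $d\omega_0$ are $O(r^{-2})$ and their first derivatives are $O(r^{-3})$.

We apply Lemma \ref{calc} in the coordinates $z$ with
$$\hat g=r^{-1}\geuc,\qquad u_X=|X|_g^2+r^{-1}|X|^2 .$$
The metric $g_0$ enters $\tau$ only through the coefficients of $d\omega_0$. It enters $\sigma$ only through their first derivatives, because
\begin{align*}
\de_k\de_{\ov{\ell}}(g_0)_{i\ov{j}}-\de_i\de_{\ov{j}}(g_0)_{k\ov{\ell}}
={}&\de_{\ov{\ell}}\big(\de_k(g_0)_{i\ov{j}}-\de_i(g_0)_{k\ov{j}}\big)\\
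&+\de_i\big(\de_{\ov{\ell}}(g_0)_{k\ov{j}}-\de_{\ov{j}}(g_0)_{k\ov{\ell}}\big).
\end{align*}
The first and second derivatives of $\hat g$ are also $O(r^{-2})$ and $O(r^{-3})$. Hence $\tau=O(r^{-2}|X|)$ and $\sigma=O(r^{-3}|X|^2)$, and since $\hat g^{\ov{\ell}k}=r\delta_{k\ell}$,
$$\heat\log u_X\le\frac{C_1|X|^2}{r^3u_X}\,\tr{g}{\geuc}.$$
On the other hand, the smallest eigenvalue of the complex Hessian of $r^{1/3}$ is $\frac1{36}r^{-5/3}$, so $\Delta r^{1/3}\ge\frac1{36}r^{-5/3}\tr{g}{\geuc}$. Fix $A>36C_1$. Then for every nowhere zero holomorphic vector field $X$ on $B\setminus\{0\}$,
\begin{equation}\label{strict}
\heat\big(\log u_X+Ar^{1/3}\big)<0\qquad\textrm{wherever }u_X\ge r^{-4/3}|X|^2 .
\end{equation}
This yields analogues of the estimates of \cite[Section 2]{SW}.

\begin{lemma}\label{near}
On $(B\setminus\{0\})\times[0,T)$ we have
\begin{enumerate}
\item[(i)] $g\le Cr^{-2}\geuc$.
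\item[(ii)] $|Z|_g\le Cr^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t_1<T$ and $\delta>0$. We consider
\begin{align*}
Q_1&=\log u_X+Ar^{1/3}+(2+\delta)\log r,\\
Q_2&=3\log u_Z+\log u_X+4Ar^{1/3}
\end{align*}
as functions of $z\in B\setminus\{0\}$, of $t\in[0,t_1]$, and of a constant vector field $X$ with $|X|=1$. By \eqref{crude}, $u_X=O(r^{-2})$ and $u_Z=O(r)$ on this time interval, so both functions tend to $-\infty$ as $r\to0$ and attain their maxima. Where $t=0$ or $r=1$, they are bounded from above independently of $t_1$ and $\delta$, by \eqref{crude} for $g_0$ and by Lemma \ref{equiv}. It remains to bound each of them at a maximum with $t>0$ and $r<1$.

At such a maximum of $Q_1$ we must have $u_X<r^{-4/3}$, by \eqref{strict} and the plurisubharmonicity of $\log r$. Thus $Q_1\le A$ there. Letting $\delta\to0$ and $t_1\to T$ gives $u_X\le Cr^{-2}$, which proves (i).

At such a maximum of $Q_2$, the vector $X$ maximizes $u_X$ among unit vectors, so $u_Z\le r^2u_X$. If $u_Z\ge r^{2/3}$, then \eqref{strict} applies to both $Z$ and $X$ and gives $\heat Q_2<0$, which is impossible. So $u_Z<r^{2/3}$, and $Q_2\le\log(r^2u_X)+4A\le C$. We conclude that $u_Z^3u_X\le C$ everywhere, for all unit $X$. Choosing $X$ parallel to $Z$ at a given point, we get $u_Z^4\le Cr^2$, which proves (ii).
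\end{proof}

The rest of the argument follows the ideas of \cite[Section 3]{SW}. Let $d_t$ be the distance function of $(M,g(t))$. For $0<\rho\le1$, let $U_{\nu,\rho}$ be the neighborhood $\pi^{-1}\{r\le\rho\}$ of $E_\nu$.

\begin{lemma}\label{diam}
The $d_t$-diameter of $U_{\nu,\rho}$ is at most $C\big(\rho^{1/4}+(T-t)^{1/3}\big)$.
\end{lemma}

\begin{proof}
By Lemma \ref{near}(ii), each point of $U_{\nu,\rho}$ is joined to $E_\nu$ by a radial path of length at most $C\int_0^\rho r^{-3/4}dr=4C\rho^{1/4}$. The curve $E_\nu$ is the union of the disc $\{\zeta=0,\ |w|\le1\}$ and its symmetric counterpart, and these intersect. So it suffices to bound the distance between two points $w_1,w_2$ of the first disc.

On the plane $\{\zeta=0\}$ the metric $g(t)$ has the form $\lambda^2|dw|^2$. Since $\de_w=\zeta\de_2$, letting $\zeta\to0$ in Lemma \ref{near}(i) gives $\lambda\le C$. The area $\int_{E_\nu}\alpha_t$ is affine in $t$ and vanishes at $T$, so $\int_{\mathbb{C}}\lambda^2\le C(T-t)$. Consider a Euclidean rectangle of height $\eta$ whose base is the segment $[w_1,w_2]$. By the Cauchy-Schwarz inequality, the integral of $\lambda$ over it is at most $C\sqrt{\eta(T-t)}$. Hence some segment crossing the rectangle parallel to its base has length at most $C\sqrt{(T-t)/\eta}$. Its ends are within distance $C\eta$ of $w_1$ and $w_2$. Now take $\eta=(T-t)^{1/3}$.
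\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $K_\rho\subset M'$ be the complement of the interiors of the sets $U_{\nu,\rho}$. If $g(t)\le\Lambda^2g(t')$ on $K_\rho$, then
\begin{equation}\label{compare}
d_t\le\Lambda\,d_{t'}+C\big(\rho^{1/4}+(T-t)^{1/3}\big)\qquad\textrm{on }M\times M.
\end{equation}
To see this, follow a minimizing $g(t')$-geodesic, and whenever it reaches one of the sets $U_{\nu,\rho}$, jump to its last point in that set. There are at most $m$ jumps, each controlled by Lemma \ref{diam}, and the remaining arcs lie in $K_\rho$.

Taking $t'=0$ and $\rho=1$ in \eqref{compare}, and using Lemma \ref{equiv}, we obtain the diameter bound. For fixed $\rho$, Theorem \ref{thm1} allows us to take $\Lambda\to1$ as $t,t'\to T^-$. Therefore
$$\limsup_{t,t'\to T^-}\ \sup_{M\times M}|d_t-d_{t'}|\le C\rho^{1/4}.$$
Since $\rho$ is arbitrary, $d_t$ converges uniformly to a continuous pseudodistance on $M$. By Lemma \ref{diam} the limit vanishes on each $E_\nu\times E_\nu$, so it descends to a continuous pseudodistance $d_T$ on $N$.

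Two distinct points $y,y'\in N$ are separated by a small closed coordinate shell around $y$ which lies in $\pi(M')$. Every path from $\pi^{-1}(y)$ to $\pi^{-1}(y')$ crosses this shell, on which $g(t)\ge C^{-1}g_0$ by Lemma \ref{equiv}. Hence $d_T(y,y')>0$. Thus $d_T$ is a continuous distance function on the compact space $N$, and so it induces the topology of $N$. Finally, $\pi$ is surjective and
$$\sup_{x,x'\in M}\big|d_t(x,x')-d_T(\pi(x),\pi(x'))\big|\to0\qquad\textrm{as }t\to T^-,$$
which gives the Gromov-Hausdorff convergence.
\end{proof}

\begin{thebibliography}{TW2}

\bibitem[Au]{Au} Aubin, T. \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) {\bf 102} (1978), 63--95.

\bibitem[Bu]{Bu} Buchdahl, N. \emph{A Nakai-Moishezon criterion for non-K\"ahler surfaces}, Ann. Inst. Fourier (Grenoble) {\bf 50} (2000), 1533--1538.

\bibitem[Ch]{Ch} Cherrier, P. \emph{\'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. (2) {\bf 111} (1987), 343--385.

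\bibitem[CT]{CT} Collins, T.C., Tosatti, V. \emph{K\"ahler currents and null loci}, Invent. Math. {\bf 202} (2015), 1167--1198.

\bibitem[D1]{D1} Dang, Q.-T. \emph{Singularities of the Chern-Ricci flow}, arXiv:2305.16461.

\bibitem[D2]{D2} Dang, Q.-T. \emph{Hermitian null loci}, arXiv:2404.01126.

\bibitem[G]{G} Gill, M. \emph{Convergence of the parabolic complex Monge-Amp\`ere equation on compact Hermitian manifolds}, Comm. Anal. Geom. {\bf 19} (2011), 277--303.

\bibitem[GS]{GS} Gill, M., Smith, D.J. \emph{The behavior of Chern scalar curvature under Chern-Ricci flow}, arXiv:1311.6534.

\bibitem[Ni]{Ni} Nie, X. \emph{Weak solutions of the Chern-Ricci flow on compact complex surfaces}, arXiv:1701.04965.

\bibitem[PS]{PS} Phong, D.H., Sturm, J. \emph{The Dirichlet problem for degenerate complex Monge-Amp\`ere equations}, Comm. Anal. Geom. {\bf 18} (2010), 145--170.

\bibitem[ShW]{ShW} Sherman, M., Weinkove, B. \emph{Local Calabi and curvature estimates for the Chern-Ricci flow}, New York J. Math. {\bf 19} (2013), 565--582; arXiv:1301.1622.

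\bibitem[SW]{SW} Song, J., Weinkove, B. \emph{Contracting exceptional divisors by the K\"ahler-Ricci flow}, Duke Math. J. {\bf 162} (2013), 367--415.

\bibitem[TZ]{TZ} Tian, G., Zhang, Z. \emph{On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B {\bf 27} (2006), 179--192.

\bibitem[To]{To} T\^o, T.D. \emph{Regularizing properties of complex Monge-Amp\`ere flows II: Hermitian manifolds}, arXiv:1701.04023.

\bibitem[TW1]{TW1} Tosatti, V., Weinkove, B. \emph{On the evolution of a Hermitian metric by its Chern-Ricci form}, J. Differential Geom. {\bf 99} (2015), 125--163.

\bibitem[TW2]{TW2} Tosatti, V., Weinkove, B. \emph{The Chern-Ricci flow on complex surfaces}, Compos. Math. {\bf 149} (2013), 2101--2138; arXiv:1209.2662.

\bibitem[Ts]{Ts} Tsuji, H. \emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. {\bf 281} (1988), 123--133.

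\bibitem[Y]{Y} Yau, S.-T. \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

\end{thebibliography}

\end{document}
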